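# Minimax adaptive online forecasting of locally stationary processes without mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a general locally stationary time series can be forecast from its own past. The model has only three ingredients: (1) a well-conditioned covariance matrix, (2) covariances with smoothness $\beta$ in time and decay $s$ in the lag, both in mean square, and (3) moments of order $p>2$. No finite order, independence of innovations, mixing or ergodicity is assumed, so the covariances need not even be estimable. We obtain the minimax exponent of the excess risk over the best linear predictor for all $\beta,s>0$ and $p>2$. For $p\ge4$, the rate is the slower of $T^{-2\gamma/(2\gamma+1)}$, where $1/\gamma=1/\beta+1/s$, and $T^{-(1-2/p)}$. The first of these is also the minimax rate for Gaussian processes. Arbitrary dependence therefore costs nothing in rate when $p\geq4$ and $p>4\gamma+2$. Two further regimes appear for $p<4$. A single recursive predictor, which knows none of the parameters, attains the minimax rate in every regime, with no logarithmic loss outside one critical surface. The proof combines a pathwise oracle inequality for unbounded sequences with a regularity theorem for the Cholesky factorization.

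## 1. Introduction

Long records are rarely stationary, and a forecaster has to learn their dependence structure while it changes. Local stationarity [Dahlhaus (1996)] models this situation by letting the covariances vary smoothly in rescaled time. If they were known, one would use the best linear predictor based on the whole past. The basic statistical question is how much is lost by not knowing them, and whether this smallest loss can be achieved online, without prior information on the speed of change or on the length of the memory.

The answer is known for time varying autoregressive (TVAR) processes of a given finite order with i.i.d. innovations. Building on the recursive estimators of Moulines, Priouret and Roueff (2005), Giraud, Roueff and Sanchez-Perez (2015) showed that the minimax prediction rate for $\beta$-Hölder coefficients is $T^{-2\beta/(2\beta+1)}$. They also showed that exponential weights adapt to $\beta$, in the range $\beta<(p-2)/4$ when the innovations have $p$ moments. Roueff and Sánchez-Pérez (2018) constructed rate-optimal predictors for every $\beta$. They extended the analysis to processes that are locally stationary in the second-order sense, still with predictors of fixed order.

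Less is known when the order is infinite. Forecasting methods for such processes were proposed by Fryzlewicz, Van Bellegem and von Sachs (2003) and Kley, Preuß and Fryzlewicz (2019). Ding and Zhou (2023) developed autoregressive approximations of growing order and derived asymptotically optimal sieve forecasts. These methods estimate the covariances or the prediction coefficients and plug them in, which requires some form of weak dependence. To our knowledge, the minimax forecasting rate has not been determined in this generality, even for Gaussian processes.

We solve this problem for the time-averaged risk, assuming only conditions on the covariance matrix and a moment of order $p>2$. Let $\beta$ be the smoothness of the covariances in time, $s$ their decay in the lag, and $1/\gamma=1/\beta+1/s$. For $p\ge4$ and $p\neq4\gamma+2$, the minimax excess risk is of order

$$
T^{-2\gamma/(2\gamma+1)}+T^{-(1-2/p)}.
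$$

We also find the rate for $2<p<4$, and we construct one recursive predictor that attains all these rates. The class contains nonergodic processes whose prediction coefficients cannot be estimated consistently. Given enough moments, they can nevertheless be forecast at the Gaussian minimax rate.

The upper bound rests on two results of independent interest. The first is a deterministic oracle inequality for linear aggregation, in which the largest observation does not multiply the dimension. The second states that the prediction coefficients inherit both regularity indices of the covariances, whatever their values. The lower bound uses processes whose correlations are too weak, or too concentrated in short bursts, to be learned in time.

Section 2 presents the aggregation procedures and their oracle bounds. Section 3 introduces the model and states the lower and upper bounds, which are proved in Sections 5 and 4, respectively. The regularity theorem is proved in the Appendix.

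## 2. Online aggregation of predictors for unbounded sequences

### 2.1. General setting

In this section, $x_1,\dots,x_T$ is an arbitrary real sequence and $x_*=\max_t|x_t|$. A predictor of $x_t$ is a measurable function of $x_1,\dots,x_{t-1}$. We write $|\cdot|$ for the Euclidean norm. We need two strategies, one competing with linear combinations of many predictors and one competing with the best predictor in a short list. Neither has a learning rate to tune.

### 2.2. Aggregation of predictors

**Strategy 1: Linear aggregation with a self-tuned ridge parameter.** At time $t$, we are given a vector of predictors $\mathbf z_t=(\mathbf z_{0,t},\dots,\mathbf z_{J,t})$, divided into groups $\mathbf z_{j,t}\in\mathbb R^{D_j}$. We run the forecaster of Vovk (2001) and Azoury and Warmuth (2001). Its ridge parameter is tuned in the self-confident manner of Auer, Cesa-Bianchi and Gentile (2002).

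> **Algorithm 1.** Initialize $V=\lambda=1$, $A=I$ and $\mathbf y=0$. For $t=1,\dots,T$:
>
> 1. Receive $\mathbf z_t$, set $A\leftarrow A+\mathbf z_t\mathbf z_t^\top$ and return $\widehat x_t=\mathbf z_t^\top A^{-1}\mathbf y$.
> 2. Receive $x_t$. Set $\ell_t=\mathbf z_t^\top A^{-1}\mathbf z_t$, $\mathbf y\leftarrow\mathbf y+x_t\mathbf z_t$ and $V\leftarrow V+x_t^2\ell_t$.
> 3. If $V>\lambda$, restart: set $\lambda\leftarrow2^{\lceil\log_2V\rceil}$, $A\leftarrow\lambda I$ and $\mathbf y\leftarrow0$.

**Strategy 2: Exponential weights with adaptive clipping.** We are given finitely many predictors $\widehat x_t^{(i)}$ and positive weights $\pi_i$ summing to one. Let $B_t$ be the smallest power of two that is at least $\max(1,|x_1|,\dots,|x_{t-1}|)$. Let $\widetilde x_t^{(i)}$ be $\widehat x_t^{(i)}$ clipped to $[-B_t,B_t]$. We predict by the convex combination

$$
\widehat x_t=\sum_i\alpha_{i,t}\widetilde x_t^{(i)},\qquad
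\alpha_{i,t}\propto\pi_i\exp\Big(-\frac1{8B_t^2}\sum_{v<t:\,B_v=B_t}(\widetilde x_v^{(i)}-x_v)^2\Big).\tag{2.1}
$$

### 2.3. Oracle bounds

**Theorem 2.1.** *For $\chi\in(0,1]$, define*

$$
U_j=\min\Big\{D_j^{1-\chi}\Big(\sum_{t=1}^T|\mathbf z_{j,t}|^2|x_t|^{2/\chi}\Big)^{\chi},\ \sum_{t=1}^Tx_t^2|\mathbf z_{j,t}|^{2\chi}\Big\}.\tag{2.2}
$$

*There is a constant $C_\chi$, depending only on $\chi$, such that Algorithm 1 satisfies, for every vector $\mathbf w$,*

$$
\sum_{t=1}^T(\widehat x_t-x_t)^2\le\sum_{t=1}^T(\mathbf w^\top\mathbf z_t-x_t)^2+C_\chi(1+|\mathbf w|^2)\Big\{1+x_*^2+\Big(\sum_{j=0}^JU_j\Big)^{1/(1+\chi)}\Big\}.\tag{2.3}
$$

**Proposition 1.** *There is a numerical constant $C$ such that the predictor (2.1) satisfies, for every $i$,*

$$
\sum_{t=1}^T(\widehat x_t-x_t)^2\le\sum_{t=1}^T(\widehat x_t^{(i)}-x_t)^2+C(1+x_*^2)\big(1+\log(1/\pi_i)\big).
$$

Both results are proved in Section 4.2. The exponent $\chi$ appears only in the analysis, where it will be matched to the number of moments.

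**Comparison with previous works.** Proposition 1 is a simple variant of the adaptive truncation of Gerchinovitz (2013), included for completeness.

The classical bound for the Vovk–Azoury–Warmuth forecaster contains the product of $x_*^2$ and a log-determinant [Cesa-Bianchi and Lugosi (2006), Chapter 11]. Under $p$ moments, this multiplies the dimension by $T^{2/p}$. The remainder $(\log N/T)^{1-2/p}$ obtained by Giraud, Roueff and Sanchez-Perez (2015) for $N$ predictors is likewise too large when $\log N$ is the entropy of a nonparametric class. In (2.3), $x_*^2$ is added to the complexity term, and each group pays according to its own size and scale.

For bounded predictors, Moulin, Esposito and van der Hoeven (2025) avoid $x_*^2$ by assuming bounded conditional second moments. No conditional assumption is available in our model.

Multiscale and kernel methods for bounded individual sequences are developed by Gaillard and Gerchinovitz (2015), Zadorozhnyi et al. (2021) and Liautaud, Gaillard and Wintenberger (2025). In that setting, the usual nonparametric rate fails below smoothness $1/2$ [Rakhlin and Sridharan (2014)]. We avoid this barrier because the error of the best linear predictor is orthogonal to the past.

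## 3. Second-order locally stationary model

### 3.1. Nonparametric model

#### 3.1.1. Matrix norms and differences

For a matrix $A$ with at most $T$ rows and singular values $s_i(A)$, set

$$
\|A\|_q=\Big(\frac1T\sum_is_i(A)^q\Big)^{1/q},\qquad\|A\|_\infty=\max_is_i(A).
$$

Thus $\|A\|_2^2=T^{-1}\sum_{i,j}A_{ij}^2$. These norms satisfy Hölder's inequality for products and do not increase on passing to a submatrix. Moreover,

$$
\|A\|_q\le\|A\|_2^{2/q}\|A\|_\infty^{1-2/q},\qquad q\ge2.\tag{3.1}
$$

For a square matrix $A$, let $A_{\ge d}$ be obtained by setting to zero the entries with $|i-j|<d$. Let $\Delta_hA$ be the matrix with entries $A_{i+h,j+h}-A_{ij}$, which has $h$ fewer rows and columns. Its iterates are written $\Delta_h^r$, and an empty matrix has norm zero.

#### 3.1.2. Main assumptions

Let $X=(X_1,\dots,X_T)$ be a centered random vector with covariance matrix $\Gamma$. Its law may depend arbitrarily on $T$. We put $X_t=0$ for $t\le0$. Fix $\beta,s,R,\mu>0$, $\kappa>1$ and $p>2$, and set

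$$
r=\lfloor\beta\rfloor+1,\qquad\eta_T=T^{-s/(2s+1)}.
$$

- **(M-1)** The eigenvalues of $\Gamma$ lie in $[\kappa^{-1},\kappa]$.
- **(M-2)** For all integers $d\ge1$, $\|\Gamma_{\ge d}\|_2\le Rd^{-s}$.
- **(M-3)** For all integers $h\ge1$, $\|\Delta_h^r\Gamma\|_2\le R\{(h/T)^\beta+\eta_T\}$.
- **(N-1)** $T^{-1}\sum_{t=1}^T\mathbb E|X_t|^p\le\mu$.

We denote by $\mathcal C_T$ the class of all laws satisfying these four assumptions, and by $\mathcal G_T$ the subclass of Gaussian laws. Weak stationarity means $\Delta_1\Gamma=0$, and (M-3) relaxes it to smoothness of order $\beta$ in mean square. The term $\eta_T$ leaves room for the remainders that appear in the usual definitions of local stationarity.

**Example 1 (Local covariance functions).** Suppose, as in Ding and Zhou (2023), that for some function $c$ and some $s\geq1/2$,

$$
|\Gamma_{t,t-k}-c(t/T,k)|\le C\frac{k+1}T,\qquad|\Gamma_{t,t-k}|+|c(u,k)|\le C(k+1)^{-s-1/2}.
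$$

Suppose also that $u\mapsto c(u,\cdot)\in\ell^2$ is $\beta$-Hölder. Then (M-2) holds. The squared $\|\cdot\|_2$-norm of the remainder is at most a constant times

$$
\sum_{k\ge1}\min(k/T,k^{-s-1/2})^2=O(T^{-4s/(2s+3)})=O(\eta_T^2),
$$

so (M-3) holds as well.

**Example 2 (Time varying linear processes).** Let $X_t=\sum_{j\ge0}\alpha(t/T,j)\xi_{t-j}$, where $(\xi_t)$ is only a weak white noise. Suppose that the $\beta$-Hölder norm of $\alpha(\cdot,j)$ is $O((1+j)^{-s-1/2})$, with $s>1/2$. As a function of $t/T$, $\Gamma_{t,t-k}$ then has $\beta$-Hölder norm $O((1+k)^{-s-1/2})$. This gives (M-2) and (M-3).

**Example 3 (Nonergodic processes).** The class $\mathcal C_T$ is convex. For suitable constants, it contains the process that is a white noise with probability $1/2$, and otherwise a stationary AR(1) process with an unknown coefficient in $[-1/2,1/2]$. Neither its covariances nor its prediction coefficients admit a consistent estimator.

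#### 3.1.3. Regularity of the prediction coefficients

Let $\sum_{k=1}^{t-1}\theta_t(k)X_{t-k}$ be the best linear predictor of $X_t$, and let $\sigma_t^2$ be its mean squared error. We set $\theta_t(k)=0$ for $k\ge t$ and view $\boldsymbol\theta_t$ as an element of $\ell^2$. Under (M-1), $\kappa^{-1}|\boldsymbol\theta_t|^2\le\mathbb EX_t^2\le\kappa$, so $|\boldsymbol\theta_t|\le\kappa$. By orthogonality, for every deterministic $\boldsymbol\phi$ supported on $\{1,\dots,t-1\}$,

$$
\kappa^{-1}|\boldsymbol\phi-\boldsymbol\theta_t|^2\le\mathbb E\Big(X_t-\sum_k\phi(k)X_{t-k}\Big)^2-\sigma_t^2\le\kappa|\boldsymbol\phi-\boldsymbol\theta_t|^2.\tag{3.2}
$$

The upper bound holds without the support condition, since $X_t=0$ for $t\le0$.

**Theorem 3.1.** *Assume (M-1)–(M-3). For all integers $m,d\ge1$, there is a function $\mathbf P:(0,T]\to\mathbb R^d\subset\ell^2$, polynomial of degree less than $r^2$ on each of $m$ equal subintervals, such that*

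$$
\frac1T\int_0^T|\boldsymbol\theta_{\lceil x\rceil}-\mathbf P(x)|^2\,dx\le C\big(m^{-2\beta}+d^{-2s}+T^{-2\beta}+\eta_T^2\big).
$$

*The constant $C$ depends only on $\beta$, $s$, $\kappa$ and $R$.*

The proof is given in the Appendix. Related nonstationary Baxter inequalities are due to Ding and Zhou (2023) and Krampe and Subba Rao (2024). They are uniform in time, but require summable covariances and lose a power of the lag. Theorem 3.1 is a mean square statement that preserves both exponents for all $\beta,s>0$.

#### 3.1.4. Prediction risk

For a sequence of predictors $\widehat X=(\widehat X_t)_{t\le T}$, a law $\mathbb P$ and a class $\mathcal C$ of laws, define

$$
S_T(\widehat X;\mathbb P)=\frac1T\sum_{t=1}^T\Big(\mathbb E(\widehat X_t-X_t)^2-\sigma_t^2\Big),\qquad
\overline M_T(\mathcal C)=\inf_{\widehat X}\sup_{\mathbb P\in\mathcal C}S_T(\widehat X;\mathbb P).
$$

The infimum is over all predictors, linear or not. For Gaussian laws, $\sigma_t^2$ is the error of the conditional expectation.

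To describe the rates, put

$$
a=\frac1{2\beta},\qquad b=\frac1{2s},\qquad\tau=\frac2{p-2},
$$

and let $\varrho=\min(\varrho_1,\varrho_2)$, where

$$
\frac1{\varrho_1}=\begin{cases}1+a+b,&p\ge4,\\ \tau+a+b,&p<4,\ \beta\le1/2,\\ \frac12(1+\tau)(1+a)+b,&p<4,\ \beta>1/2,\end{cases}
\qquad\quad\frac1{\varrho_2}=1+\tau.\tag{3.3}
$$

Thus $\varrho_2=1-2/p$. With $1/\gamma=1/\beta+1/s$, we have $\varrho_1\le1/(1+a+b)=2\gamma/(2\gamma+1)$, with equality exactly when $p\ge4$.

### 3.2. Lower bound

Let $\mu_p$ be the $p$th absolute moment of the standard normal law.

**Theorem 3.2.** *For all $\beta,s,R>0$, $\kappa>1$, $p>2$ and $\mu>\mu_p$,*

$$
\liminf_{T\to\infty}T^{\varrho}\,\overline M_T(\mathcal C_T)>0,\qquad
\liminf_{T\to\infty}T^{2\gamma/(2\gamma+1)}\,\overline M_T(\mathcal G_T)>0.
$$

The proof is in Section 5. All the laws used there satisfy (M-3) without the term $\eta_T$.

### 3.3. Minimax adaptive forecasting

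We first define a predictor indexed by an integer $N\ge1$ and nonnegative numbers $\bar a,\bar b,\bar c,\bar\varrho$. Set $J=\lceil\bar\varrho\log_2T\rceil$ and, for $0\le j\le J$,

$$
m_j=2^{\lceil\bar aj\rceil},\qquad d_j=N2^{\lceil\bar bj\rceil},\qquad\omega_j=2^{-\bar cj}\sum_{i=0}^J2^{(\bar c-1)i}.
$$

The weights are normalized so that $\sum_j2^{-j}/\omega_j=1$. Let $\mathcal H_j\subset L^2(0,T)$ be the space of functions that are polynomial of degree less than $N$ on each of $m_j$ equal subintervals. Rescaled Legendre polynomials form an orthonormal basis $(\varphi_{j,i})_{i\le Nm_j}$ of $\mathcal H_j$, with $\sum_i\varphi_{j,i}^2\le N^2m_j/T$. We run Algorithm 1 with the groups

$$
\mathbf z_{j,t}=\Big(\sqrt{T\omega_j}\;X_{t-k}\int_{t-1}^t\varphi_{j,i}(x)\,dx\Big)_{i\le Nm_j,\ 1\le k\le d_j},\qquad D_j=Nm_jd_j.\tag{3.4}
$$

We then aggregate over the index. Consider the integers $N,k_0\ge1$ and $k_1,\dots,k_4\ge0$ whose maximum $H$ is at most $(\log_2T)^2$. Set

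$$
(\bar a,\bar b,\bar c,\bar\varrho)=(k_1,k_2,k_3,k_4)/k_0,
$$

and keep the choices with $\bar\varrho\le1$ and $m_Jd_J\le T$. Let $\widehat X^\star$ be obtained from the corresponding predictors by Strategy 2, with prior weights proportional to $H^{-7}$. Its definition involves only $T$.

**Theorem 3.3.** *For all $\beta,s,R,\mu>0$, $\kappa>1$ and $p>2$, there is a constant $C$ such that, for all large $T$,*

$$
\sup_{\mathbb P\in\mathcal C_T}S_T(\widehat X^\star;\mathbb P)\le
\begin{cases}CT^{-\varrho},&\varrho_1\ne\varrho_2,\\ CT^{-\varrho}\log T,&\varrho_1=\varrho_2.\end{cases}
$$

The proof is in Section 4.3. A Gaussian law satisfying (M-1) satisfies (N-1) for every $p$, with $\mu=\kappa^{p/2}\mu_p$. Theorems 3.2 and 3.3 therefore give the following.

**Corollary 1.** *Under the assumptions of Theorem 3.2:*

1. *If $\varrho_1\ne\varrho_2$, then $\overline M_T(\mathcal C_T)\asymp T^{-\varrho}$.*
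2. *In all cases, $\overline M_T(\mathcal G_T)\asymp T^{-2\gamma/(2\gamma+1)}$.*
3. *The two risks have the same order if $p\ge4$ and $p>4\gamma+2$. Their ratio grows at least as a power of $T$ if $p<\max(4,4\gamma+2)$.*

*The rates in 1 and 2 are attained by $\widehat X^\star$.*

**Remark 1 (Finite order).** Assume (M-1) and (N-1). Suppose that $\boldsymbol\theta_t=\boldsymbol\theta((t-1)/T)$ for $t>d$, where $\boldsymbol\theta:[0,1]\to\mathbb R^d$ is bounded and $\beta$-Hölder. This is a TVAR model whose innovations need only be uncorrelated with the past. Take $N\ge\max(d,r^2)$ and $\bar b=0$. Taylor's formula then replaces Theorem 3.1, with the bound $C(m^{-2\beta}+T^{-2\beta}+T^{-1})$, and the proof of Theorem 3.3 applies with $b=0$.

For $p\ge4$ and $\beta<(p-2)/4$, the predictor $\widehat X^\star$ thus attains the rate $T^{-2\beta/(2\beta+1)}$ of Giraud, Roueff and Sanchez-Perez (2015), without independence and without knowing $d$ or $p$. Corollary 1 shows that, in the general model with $p\ge4$, their bound $(p-2)/4$ is the location of a true phase transition in $\gamma$.

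**Remark 2 (Computation).** The number of runs of Algorithm 1 is polylogarithmic in $T$. In each run, a coordinate of (3.4) is active during a single time interval, and at most $2N\sum_jd_j$ coordinates are active at once. The Sherman–Morrison update of $A^{-1}$ and $A^{-1}\mathbf y$ on the active coordinates involves only these coordinates, and future coordinates keep their initial values. Each run is therefore a recursion with $O((N\sum_jd_j)^2)$ storage and operations per step. We have not optimized the grid or tested it numerically.

**Remark 3 (Limits of the results).** A logarithmic gap remains when $\varrho_1=\varrho_2$. The risk is averaged over time, and nothing is claimed at one prescribed date. For $p\ge4$, the results are unchanged if (N-1) is replaced by $\max_t\mathbb E|X_t|^p\le\mu$. For $p<4$, our lower bound $T^{-\varrho_1}$ uses the averaged form.

## 4. Proofs of the upper bounds

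### 4.1. Preliminary results

An *epoch* of Algorithm 1 is a maximal time interval on which the same $\lambda$ is used. The first lemma is the classical inequality of Vovk (2001) and Azoury and Warmuth (2001).

**Lemma 1.** *On an epoch $\mathcal E$ with parameter $\lambda$, for every $\mathbf w$,*

$$
\sum_{t\in\mathcal E}(\widehat x_t-x_t)^2\le\sum_{t\in\mathcal E}(\mathbf w^\top\mathbf z_t-x_t)^2+\lambda|\mathbf w|^2+\sum_{t\in\mathcal E}x_t^2\ell_t.
$$

*Proof.* With sums over $v\in\mathcal E$, $v\le t$, put $A_t=\lambda I+\sum\mathbf z_v\mathbf z_v^\top$, $\mathbf y_t=\sum x_v\mathbf z_v$ and

$$
W_t=\min_{\mathbf w}\Big\{\lambda|\mathbf w|^2+\sum(\mathbf w^\top\mathbf z_v-x_v)^2\Big\}=\sum x_v^2-\mathbf y_t^\top A_t^{-1}\mathbf y_t.
$$

We have $0\le\ell_t<1$ and $A_{t-1}^{-1}=A_t^{-1}+A_t^{-1}\mathbf z_t\mathbf z_t^\top A_t^{-1}/(1-\ell_t)$. Hence

$$
W_t-W_{t-1}=x_t^2-2x_t\widehat x_t-x_t^2\ell_t+\frac{\widehat x_t^2}{1-\ell_t}\ge(\widehat x_t-x_t)^2-x_t^2\ell_t.
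$$

Summing over the epoch gives the result. ∎

The next lemma applies the usual determinant bound separately to every level set of $x_t^2$.

**Lemma 2.** *On an epoch $\mathcal E$ with parameter $\lambda$, $\sum_{t\in\mathcal E}x_t^2\ell_t\le C_\chi\lambda^{-\chi}\sum_jU_j$.*

*Proof.* Let $E\subset\mathcal E$ and $A_t^E=\lambda I+\sum_{v\in E,\,v\le t}\mathbf z_v\mathbf z_v^\top$. Since $A_t^E\preceq A_t$, we have, for $t\in E$,

$$
\ell_t\le\mathbf z_t^\top(A_t^E)^{-1}\mathbf z_t=1-\frac{\det A^E_{t-1}}{\det A_t^E}\le\log\frac{\det A_t^E}{\det A^E_{t-1}}.
$$

The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Therefore

$$
\sum_{t\in E}\ell_t\le\sum_jF_j(E),\qquad F_j(E)=\log\det\Big(I+\lambda^{-1}\sum_{t\in E}\mathbf z_{j,t}\mathbf z_{j,t}^\top\Big).
$$

Taking $E_y=\{t\in\mathcal E:x_t^2>y\}$ and integrating over $y$, we obtain

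$$
\sum_{t\in\mathcal E}x_t^2\ell_t\le\sum_j\int_0^\infty F_j(E_y)\,dy.
$$

We bound each integral in two ways. First, adding the rank one terms one at a time gives

$$
F_j(E_y)\le\sum_{t\in E_y}\log(1+|\mathbf z_{j,t}|^2/\lambda)\le\chi^{-1}\lambda^{-\chi}\sum_{t\in E_y}|\mathbf z_{j,t}|^{2\chi}.
$$

Integration yields the second expression in (2.2). This settles the case $\chi=1$, where the two expressions coincide.

For $\chi<1$, put $M_j=\sum_t|\mathbf z_{j,t}|^2|x_t|^{2/\chi}$. Then $\sum_{t\in E_y}|\mathbf z_{j,t}|^2\le M_jy^{-1/\chi}$. The arithmetic–geometric mean inequality for the eigenvalues gives

$$
\int_0^\infty F_j(E_y)\,dy\le D_j\int_0^\infty\log\Big(1+\frac{M_jy^{-1/\chi}}{\lambda D_j}\Big)dy
=D_j\Big(\frac{M_j}{\lambda D_j}\Big)^\chi\int_0^\infty\log(1+y^{-1/\chi})\,dy.
$$

The last integral is finite. ∎

### 4.2. Proofs of Theorem 2.1 and Proposition 1

*Proof of Theorem 2.1.* Let $V_t=1+\sum_{v\le t}x_v^2\ell_v$. The parameter used at time $t$ is a power of two in $[V_{t-1},2V_{t-1})$. The parameters of the different epochs thus sum to at most $4V_T$. By Lemma 1, the difference between the two cumulative losses in (2.3) is at most $(1+4|\mathbf w|^2)V_T$.

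Put $\Lambda=1+(\sum_jU_j)^{1/(1+\chi)}$. The times with $V_{t-1}<\Lambda$ form an initial segment, at the end of which $V\le\Lambda+x_*^2$. All later times lie in epochs with $\lambda\ge\Lambda$. By Lemma 2, they contribute to $V_T$ at most

$$
C_\chi\Lambda^{1+\chi}\sum_{k:\,2^k\ge\Lambda}2^{-k\chi}\le C'_\chi\Lambda.
$$

Hence $V_T\le(1+C_\chi')\Lambda+x_*^2$. ∎

*Proof of Proposition 1.* Consider the interval on which $B_t$ takes a given value $B$. At all its times, except possibly the last, $|x_t|\le B$. At such times clipping does not increase the loss, and $z\mapsto\exp(-(z-x_t)^2/(8B^2))$ is concave on $[-B,B]$. By Jensen's inequality,

$$
(\widehat x_t-x_t)^2\le-8B^2\log\sum_i\alpha_{i,t}\exp\Big(-\frac{(\widetilde x_t^{(i)}-x_t)^2}{8B^2}\Big).
$$

These bounds telescope, and the excess loss over predictor $i$ at these times is at most $8B^2\log(1/\pi_i)$.

At a time with $|x_t|>B_t$, the loss is at most $4B_{t+1}^2$, and distinct such times have distinct values of $B_{t+1}$. Finally, the squares of the distinct values among $B_1,\dots,B_{T+1}$ sum to at most $\frac{16}3\max(1,x_*^2)$. ∎

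### 4.3. Proof of Theorem 3.3

Constants may depend on the parameters of the class, but not on $T$ or $\mathbb P$. Put $\varrho_*=\min\{1/a,1/(1+b)\}$. Then $\varrho_1<\varrho_*<1$ and $T^{-2\beta}+\eta_T^2\le2T^{-\varrho_*}$. We consider indices with

$$
N=r^2,\qquad\bar a\ge a,\qquad\bar b\ge b,\qquad\bar\varrho\le\varrho_*.\tag{4.1}
$$

*Step 1: The comparison vector.* Let $\mathbf f(x)=\boldsymbol\theta_{\lceil x\rceil}$. In $L^2((0,T];\ell^2)$, let $\Pi_j$ be the orthogonal projection onto the functions whose first $d_j$ coordinates belong to $\mathcal H_j$ and whose other coordinates vanish. These spaces are nested. Put $\Pi_{-1}=0$. Theorem 3.1, (4.1) and $|\boldsymbol\theta_t|\le\kappa$ give

$$
\frac1T\int_0^T|\mathbf f-\Pi_j\mathbf f|^2\le C2^{-j},\qquad-1\le j\le J.
$$

Let $\mathbf w_j$ be the vector of coefficients of $(\Pi_j-\Pi_{j-1})\mathbf f$ in the basis $(\varphi_{j,i})$, divided by $\sqrt{T\omega_j}$. The vector $\mathbf w=(\mathbf w_0,\dots,\mathbf w_J)$ is deterministic, and

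$$
|\mathbf w|^2\le C\sum_j2^{-j}/\omega_j=C.\tag{4.2}
$$

Moreover, $\mathbf w^\top\mathbf z_t=\sum_k\phi_t(k)X_{t-k}$ with $\boldsymbol\phi_t=\int_{t-1}^t\Pi_J\mathbf f$. By (3.2) and Jensen's inequality,

$$
\frac1T\sum_{t=1}^T\Big(\mathbb E(\mathbf w^\top\mathbf z_t-X_t)^2-\sigma_t^2\Big)\le C2^{-J}\le CT^{-\bar\varrho}.\tag{4.3}
$$

*Step 2: The terms $U_j$.* Put

$$
\mathcal X=\Big(\sum_{t=1}^T|X_t|^p\Big)^{2/p},\qquad Y_{j,t}=\frac1{d_j}\sum_{k=1}^{d_j}X_{t-k}^2.
$$

Then $\max_tX_t^2\le\mathcal X$ and $\mathbb E\mathcal X\le(\mu T)^{2/p}$. By (3.4), $|\mathbf z_{j,t}|^2\le N\omega_jD_jY_{j,t}$. By Minkowski's inequality, the $\ell^{p/2}$-norm of $(Y_{j,t})_t$ is at most $\mathcal X$.

In each case of (3.3), we choose $\chi$ and define an exponent $g$.

- If $p\ge4$, take $\chi=\tau$ and $g=(a+b)/\tau$. Hölder's inequality gives $\sum_tY_{j,t}|X_t|^{p-2}\le\mathcal X^{p/2}$. The first expression in (2.2) yields $U_j\le C\omega_j^\chi D_j\mathcal X^{1+\chi}$.
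- If $p<4$ and $\beta\le1/2$, take $\chi=1/\tau=p/2-1$ and $g=a+b$. Hölder's inequality gives $\sum_tX_t^2Y_{j,t}^\chi\le\mathcal X^{1+\chi}$. The second expression yields $U_j\le C(\omega_jD_j)^\chi\mathcal X^{1+\chi}$.
- If $p<4$ and $\beta>1/2$, take $\chi=1$ and $g=a+(2-4/p)b$. Young's convolution inequality gives $\sum_tX_t^2Y_{j,t}\le d_j^{1-4/p}\mathcal X^2$. Hence $U_j\le C\omega_jD_jd_j^{1-4/p}\mathcal X^2$.

Let $\bar g$ be given by the same formula as $g$, with $\bar a,\bar b$ in place of $a,b$. In all three cases,

$$
\sum_jU_j\le C\,\Omega\,\mathcal X^{1+\chi},\qquad
\Omega=\sum_{j=0}^J(\omega_j2^{\bar gj})^\chi=\Big(\sum_{i=0}^J2^{(\bar c-1)i}\Big)^\chi\sum_{j=0}^J2^{(\bar g-\bar c)\chi j}.
$$

Substitution in (3.3) also shows that, in all three cases,

$$
\varrho_2=\varrho_1\Big(1+\frac{(g-1)\chi}{1+\chi}\Big).\tag{4.4}
$$

In particular, $g-1$ has the sign of $\varrho_2-\varrho_1$.

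There are $O(H^5)$ choices of the six integers with maximum $H$, so such a choice has prior weight at least $H^{-7}/C$. We apply Proposition 1 and Theorem 2.1, take expectations, and use (4.2) and (4.3). For every retained index satisfying (4.1), this gives

$$
S_T(\widehat X^\star;\mathbb P)\le CT^{-\bar\varrho}+CT^{-\varrho_2}\big(\Omega^{1/(1+\chi)}+1+\log H\big).\tag{4.5}
$$

*Step 3: Choice of the index.* Suppose first that $g\ge1$. Take $k_0=\lceil\log_2T\rceil$, and obtain $(\bar a,\bar b,\bar c,\bar\varrho)$ by rounding $(a,b,(1+g)/2,\varrho_1)$ up to multiples of $1/k_0$. Since $J\le k_0$, the rounding changes each power of two above by a bounded factor only. We have $H=O(\log T)$ and $m_Jd_J=O(T^{(a+b)\varrho_1})=o(T)$. For large $T$, the index is thus retained and satisfies (4.1).

If $g>1$, both sums in $\Omega$ are of the order of their last terms, so $\Omega\le CT^{\varrho_1(g-1)\chi}$. By (4.4) and $\varrho_1<\varrho_2$, the right-hand side of (4.5) is $O(T^{-\varrho_1})$.

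If $g=1$, then $\Omega\le C(\log T)^{1+\chi}$, and (4.5) is $O(T^{-\varrho}\log T)$.

Suppose finally that $g<1$, so that $\varrho_2<\varrho_1\le1/(1+a+b)$. We can fix rationals $\bar a\ge a$, $\bar b\ge b$, $\bar\varrho\in[\varrho_2,\varrho_1]$ and $\bar c$, all independent of $T$, with $\bar g<\bar c<1$ and $(\bar a+\bar b)\bar\varrho<1$. This index is retained for large $T$, and both $H$ and $\Omega$ are bounded. Hence (4.5) is $O(T^{-\varrho_2})$. ∎

## 5. Proof of the lower bound

We use three families of laws: Gaussian processes, processes with bursts, and stationary processes with rare spikes. The first two rely on the following two lemmas.

**Lemma 3.** *Let $(\mathbb P_\vartheta)$ be a finite family of centered laws whose covariance matrices $\Gamma_\vartheta$ satisfy (M-1). Let $\vartheta$ be uniform, $\bar{\mathbb P}$ the mixture, and $\bar X_t=\bar{\mathbb E}[X_t\mid X_1,\dots,X_{t-1}]$. For every predictor,*

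$$
\max_\vartheta S_T(\widehat X;\mathbb P_\vartheta)\ge\frac1{2\kappa}\mathbb E\|(\Gamma_\vartheta)_{\ge1}\|_2^2-\frac1T\sum_{t=1}^T\bar{\mathbb E}\bar X_t^2.
$$

*Proof.* We have $\bar{\mathbb E}(\widehat X_t-X_t)^2\ge\bar{\mathbb E}X_t^2-\bar{\mathbb E}\bar X_t^2$. Under each $\mathbb P_\vartheta$, the normal equations and (M-1) give $\mathbb EX_t^2-\sigma_t^2\ge\kappa^{-1}\sum_{i<t}(\Gamma_\vartheta)_{ti}^2$. It remains to average over $t$ and $\vartheta$. ∎

We now build the covariance matrices. For $\varepsilon\in(0,1)$, put

$$
n=\lfloor T\varepsilon^a\rfloor,\qquad d=\lceil\varepsilon^{-b}\rceil\ge2.
$$

Let an integer $K\ge1$ and reals $u,u_0>0$ satisfy

$$
n\ge12d,\qquad Kn\le T,\qquad u\le u_0,\qquad\tfrac12u_0^2\varepsilon\le u^2Kn/T\le2u_0^2\varepsilon.\tag{5.1}
$$

Fix a $C^\infty$ function $\psi$ with $\mathbf 1_{[1/3,2/3]}\le\psi\le\mathbf 1_{[1/4,3/4]}$. Then $\Sigma=\sum_{v\in\mathbb Z}\psi(v/n)$ lies in $[n/4,n]$. The vectors

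$$
\mathbf e_j(t)=\sqrt{\frac2{d+1}}\sin\frac{\pi jt}{d+1},\qquad1\le j,t\le d,
$$

form an orthonormal basis of $\mathbb R^d$. Extend them by zero and write $\mathbf e_j^v=\mathbf e_j(\cdot-v)$. For $0\le k<K$ and real coefficients $\zeta=(\zeta_{kj})$, define

$$
B_{kj}=\frac1d\sum_{v\in\mathbb Z}\psi(v/n-k)\,\mathbf e_j^v(\mathbf e_j^v)^\top,\qquad B(\zeta)=\sum_{k,j}\zeta_{kj}B_{kj}.
$$

Each $B_{kj}$ is positive semidefinite, has trace $\Sigma/d$, and is supported on the indices in $(kn,(k+1)n]$. Their sum is diagonal with entries at most one. Hence $\|B(\zeta)\|_\infty\le\max|\zeta_{kj}|$.

**Lemma 4.** *Assume (5.1), with $u_0$ small enough in terms of $\beta$, $\kappa$ and $R$. Then $I+uB(\zeta)$ satisfies (M-1)–(M-3) whenever $\max|\zeta_{kj}|\le2$. Moreover, if the $\vartheta_{kj}$ are independent uniform signs,*

$$
\mathbb E\|uB(\vartheta)_{\ge1}\|_2^2\ge2^{-10}u_0^2\varepsilon.
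$$

*Proof.* Assumption (M-1) follows from $\|uB(\zeta)\|_\infty\le2u_0$. Only the first $Kn$ rows of $B(\zeta)$ can be nonzero, so $\|uB(\zeta)\|_2\le3u_0\sqrt\varepsilon$. The matrix $B(\zeta)_{\ge l}$ vanishes for $l\ge d$, and $\sqrt\varepsilon\le l^{-s}$ for $l<d$. This gives (M-2).

Next, $\Delta_h^rB(\zeta)$ is a submatrix of $d^{-1}\sum_{v,j}f_j(v)\mathbf e_j^v(\mathbf e_j^v)^\top$. Here $f_j$ is the $r$th difference, with step $h$, of $v\mapsto\sum_k\zeta_{kj}\psi(v/n-k)$. Its operator norm is thus at most

$$
\max_{j,v}|f_j(v)|\le C\min(1,h/n)^r\le C(h/n)^\beta.
$$

Again only the first $Kn$ rows can be nonzero. Therefore

$$
\|u\Delta_h^rB(\zeta)\|_2\le Cu_0\sqrt\varepsilon\,(h/n)^\beta\le C'u_0(h/T)^\beta,
$$

which gives (M-3).

For the last claim, put $c_j(l)=\sum_t\mathbf e_j(t)\mathbf e_j(t+l)$ and $\lambda=\pi j/(d+1)$. Then

$$
\frac{d+1}2\le\Big|\sum_t\mathbf e_j(t)\mathrm e^{\mathrm i\lambda t}\Big|^2\le1+2\sqrt{d-1}\Big(\sum_{l\ge1}c_j(l)^2\Big)^{1/2},
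$$

where the first inequality keeps only the imaginary part. Thus $\sum_{l\ge1}c_j(l)^2\ge(d-1)/16$.

In block $k$, the $l$th subdiagonal of $B(\vartheta)$ has at most $n$ entries, and their sum is $(\Sigma/d)\sum_j\vartheta_{kj}c_j(l)$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\|B(\vartheta)_{\ge1}\|_2^2\ge\frac KT\,\frac{\Sigma^2}{nd^2}\,\frac{d(d-1)}{16}\ge\frac{Kn}{512T}.
$$

We conclude with (5.1). ∎

*Proof of Theorem 3.2.*

*Gaussian processes.* Take $\varepsilon=T^{-1/(1+a+b)}$, $K=\lfloor T/n\rfloor$ and $u=u_0\sqrt\varepsilon$. Then (5.1) holds for large $T$, and $n/d\le1/\varepsilon$. Put $E_\vartheta=uB(\vartheta)$ and $\mathbb P_\vartheta=\mathcal N(0,I+E_\vartheta)$. Since $\mu>\mu_p$ and $u\to0$, these laws belong to $\mathcal G_T$ for large $T$.

Let $\mathbb P_0=\mathcal N(0,I)$ and let $\vartheta'$ be an independent copy of $\vartheta$. A Gaussian integration, followed by the power series of $\log\det$, gives

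$$
\int\Big(\frac{d\bar{\mathbb P}}{d\mathbb P_0}\Big)^2d\mathbb P_0=\mathbb E\det(I-E_\vartheta E_{\vartheta'})^{-1/2}\le\mathbb E\exp\Big(\tfrac12\operatorname{tr}(E_\vartheta E_{\vartheta'})+\tfrac12Tu^4\Big).
$$

Given $\vartheta$, the trace is a linear form in the $Kd$ signs $\vartheta'_{kj}$. Its coefficients satisfy $|u\operatorname{tr}(E_\vartheta B_{kj})|\le u^2n/d$. By $\cosh x\le\mathrm e^{x^2/2}$ and Jensen's inequality, the Kullback–Leibler divergence satisfies

$$
\mathcal K(\bar{\mathbb P},\mathbb P_0)\le\frac{Kd}8\Big(\frac{u^2n}d\Big)^2+\frac{Tu^4}2\le Tu_0^4\varepsilon.
$$

A law on $\mathbb R$ with mean $x$ has divergence at least $x^2/2$ from $\mathcal N(0,1)$. The chain rule therefore gives $\sum_t\bar{\mathbb E}\bar X_t^2\le2Tu_0^4\varepsilon$. By Lemmas 3 and 4,

$$
\overline M_T(\mathcal G_T)\ge(2^{-11}\kappa^{-1}u_0^2-2u_0^4)\,\varepsilon.
$$

For small $u_0$, this proves the second assertion of the theorem. It also gives the lower bound $T^{-\varrho_1}$ over $\mathcal C_T$ when $p\ge4$.

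*Processes with bursts.* Let $p<4$. Take $\varepsilon=T^{-\varrho_1}$, $K=\lceil\varepsilon^{1-a}\rceil$ and $u=u_0\varepsilon^{(1-a)_+/2}$. Again (5.1) holds for large $T$.

Let $\boldsymbol\xi\sim\mathcal N(0,I)$, $Z_{kj}\sim\mathcal N(0,1)$ and the locations $v_k$ all be independent, with $\mathbb P(v_k=v)=\psi(v/n-k)/\Sigma$. Define

$$
X=\boldsymbol\xi+M\sum_{k,j}Z_{kj}\mathbf e_j^{v_k},\qquad M^2=u\Sigma/d.
$$

Let $\vartheta_{kj}=1$ if $|Z_{kj}|$ exceeds its median and $\vartheta_{kj}=-1$ otherwise. Let $\mathbb P_\vartheta$ be the conditional law of $X$ given $\vartheta$.

The mixture $\bar{\mathbb P}$ is the unconditional law of $X$. Under it, given the locations, the coordinates of $X$ are independent and centered. Hence $\bar X_t=0$ for all $t$.

Given $\vartheta$, the $Z_{kj}$ are independent and symmetric. Their variances are $1+c_0\vartheta_{kj}$, for a numerical constant $c_0\in(0,1)$. Thus

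$$
\Gamma_\vartheta=I+uB(1+c_0\vartheta),\qquad(\Gamma_\vartheta)_{\ge1}=c_0uB(\vartheta)_{\ge1}.
$$

It remains to check (N-1). Given $\vartheta$, each $Z_{kj}$ has fourth moment at most $6$. Each coordinate of $\sum_jZ_{kj}\mathbf e_j$ therefore has fourth moment at most $18$. The bursts occupy $Kd$ dates, so Minkowski's inequality gives

$$
\Big(\frac1T\sum_t\mathbb E_\vartheta|X_t|^p\Big)^{1/p}\le\mu_p^{1/p}+3\Big(\frac{KdM^p}T\Big)^{1/p}.
$$

We have $M^2\le u_0T\varepsilon^{a+b+(1-a)_+/2}$, $Kd\le4\varepsilon^{-b-(a-1)_+}$ and $p/2=1+1/\tau$. In both cases $a\geq1$ and $a<1$, (3.3) yields

$$
\frac{KdM^p}T\le4u_0^{p/2}\big(T\varepsilon^{1/\varrho_1}\big)^{1/\tau}=4u_0^{p/2}.
$$

So $\mathbb P_\vartheta\in\mathcal C_T$ for small $u_0$. Lemmas 3 and 4 give

$$
\overline M_T(\mathcal C_T)\ge2^{-11}\kappa^{-1}c_0^2u_0^2\,T^{-\varrho_1}.
$$

*Stationary processes with rare spikes.* Let $p>2$, let $\rho\in(0,1/2)$ be small, and put $M=T^{1/p}$. For $\vartheta\in\{-1,1\}$, define $\mathbb P_\vartheta$ as follows.

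- With probability $1-\rho$, $X$ is a stationary Gaussian AR(1) process with unit variance and coefficient $\vartheta\rho$.
- With probability $\rho$, $X_t=\xi M(\mathbf 1_{t=v}+\vartheta\mathbf 1_{t=v+1})$ for $1\le t\le T$. Here $\xi$ is a uniform sign and $v$ is independent and uniform on $\{0,\dots,T\}$.

The covariance matrix is Toeplitz and within $O(\rho)$ of $I$ in operator norm. Its entries at lag $k\ge1$ are at most $2\rho^k$ in absolute value. Also, $\mathbb E|X_t|^p\le\mu_p+2\rho$. Thus both laws belong to $\mathcal C_T$ if $\rho$ is a small enough constant.

We compare any predictor with the linear predictor $\vartheta\rho X_{t-1}$, whose error is at least $\sigma_t^2$, and average over $\vartheta$. On the Gaussian component, the linear predictor is the conditional expectation, so no predictor does better.

On the spike component, $\xi$ and $\vartheta\xi$ are independent uniform signs. So $X_t$ is centered given $v$ and the past, and every predictor has expected cumulative loss at least $\sum_t\mathbb EX_t^2$. The loss of the linear predictor is smaller than this by $2\rho(1-\rho)M^2(T-1)/(T+1)$. Hence

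$$
\overline M_T(\mathcal C_T)\ge2\rho^2(1-\rho)\frac{T-1}{T+1}\,T^{-\varrho_2}.
$$

The three bounds together prove the theorem. ∎

The last construction involves only the two predictors $\pm\rho X_{t-1}$. It therefore also shows that the power of $T$ in Corollary 1(ii) of Giraud, Roueff and Sanchez-Perez (2015) cannot be improved.

## Appendix: Postponed proofs

We prove Theorem 3.1. Constants depend only on $\beta$, $s$, $\kappa$, $R$ and the exponents named in each lemma. We write $\delta(h)=(h/T)^\beta+\eta_T$.

For a positive definite matrix $G$, let $G=LL^\top$ be its Cholesky factorization. Put $W=L^{-1}$ and $\Psi(G)=\operatorname{diag}(L)W$. If $G$ satisfies (M-1), then $\|L\|_\infty$ and $\|W\|_\infty$ are at most $\sqrt\kappa$. The matrix $\Psi(\Gamma)$ maps $X$ to its vector of linear prediction errors, so

$$
\Psi(\Gamma)_{t,t-k}=-\theta_t(k),\qquad1\le k<t.
$$

We use two classical theorems.

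**Macaev's theorem** [Gohberg and Krein (1970), Chapter III]. Let $\Phi(A)$ be the strictly lower triangular part of $A$ plus half its diagonal. For $1<q<\infty$, $\|\Phi(A)\|_q\le C_q\|A\|_q$, where $C_q$ does not depend on the size of $A$.

**Whitney's theorem**, in averaged form [DeVore and Lorentz (1993), Chapter 6, Sections 4 and 5]. For a bounded interval $\mathcal I$, $f\in L^2(\mathcal I)$ and $N\ge1$, with $\Delta_yf(x)=f(x+y)-f(x)$,

$$
\inf_{\deg P<N}\int_{\mathcal I}(f-P)^2\le\frac{C_N}{|\mathcal I|}\int_0^{|\mathcal I|/N}\int_{\{x:\ x,\,x+Ny\in\mathcal I\}}(\Delta_y^Nf(x))^2\,dx\,dy.
$$

### A.1. Decay in the lag

The first lemma uses a standard argument for inverse-closed algebras, due to Brandenburg (1975); see also Gröchenig and Klotz (2010).

**Lemma 5.** *For all $d\ge1$, $T^{-1}\sum_t\sum_{k\ge d}\theta_t(k)^2\le Cd^{-2s}$.*

*Proof.* Define the norm $[A]=\|A\|_\infty+\sup_{d\ge1}d^s\|A_{\ge d}\|_2$. Cut the indices into consecutive blocks of length $d$, and let $A^{(d)}$ be the block tridiagonal part of $A$. Then

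$$
\|A^{(d)}\|_\infty\le3\|A\|_\infty,\qquad\|A-A^{(d)}\|_2\le[A]d^{-s},\qquad(A^{(d)}B^{(d)})_{\ge4d}=0.
$$

The identity $AB-A^{(d)}B^{(d)}=(A-A^{(d)})B+A^{(d)}(B-B^{(d)})$ bounds $\|(AB)_{\ge4d}\|_2$. For lags below $4$, we use $\|AB\|_2\le\|AB\|_\infty$. This gives, for some $C_0\ge1$,

$$
[AB]\le C_0\big([A]\,\|B\|_\infty+\|A\|_\infty[B]\big).
$$

Take $A=I-\Gamma/\kappa$, so that $\|A\|_\infty\le\rho:=1-\kappa^{-2}$. The numbers $u_n=\rho^{-n}[A^n]$ satisfy $u_{n+n'}\le C_0(u_n+u_{n'})$. Hence $u_n\le(2C_0)^{\lceil\log_2n\rceil}u_1$, which grows polynomially. Summing $\Gamma^{-1}=\kappa^{-1}\sum_{n\ge0}A^n$, we get $[\Gamma^{-1}]\le C$.

Finally, $W=L^\top\Gamma^{-1}$ and $L^\top$ is upper triangular. For $i-j\ge d$, the entry $W_{ij}$ is therefore equal to the corresponding entry of $L^\top(\Gamma^{-1})_{\ge d}$. It follows that

$$
\|\Psi(\Gamma)_{\ge d}\|_2\le\kappa\|(\Gamma^{-1})_{\ge d}\|_2\le Cd^{-s}.\qquad∎
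$$

### A.2. Two useful lemmas

The next lemma is a Marchaud-type inequality. It bounds first differences in the stronger norms needed for a Taylor expansion.

**Lemma 6.** *Let $2\le q<\infty$ and $0<\alpha<1$, with $\alpha\le2\beta/q$. For all $h\ge1$,*

$$
\|\Delta_h\Gamma\|_q\le C\{(h/T)^\alpha+\eta_T^{2/q}\}.\tag{A.1}
$$

*Proof.* Put $l=\lfloor T/4\rfloor$ and $n=T-l$. For $0\le v\le l$, let $F(v)$ be the principal submatrix of $\Gamma$ on the indices $v+1,\dots,v+n$. Let $f_k(h)$ be the largest $\|\cdot\|_q$-norm of a $k$th difference of $F$ with step $h$, or zero if there is none. By (M-1), (M-3) and (3.1), $f_r(h)$ is bounded by the right-hand side of (A.1).

We pass from $f_{k+1}$ to $f_k$ for $1\le k<r$. There is a polynomial $Q$ of degree $k-1$ such that

$$
2^k(S-1)^k=(S^2-1)^k-Q(S)(S-1)^{k+1}.
$$

Suppose that $3kh\le l$, and consider a difference over $[v,v+kh]$. One of $[v,v+2kh]$ and $[v-kh,v+kh]$ lies in $[0,l]$. We apply the identity with $S$ the forward or the backward shift by $h$, respectively, and obtain

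$$
f_k(h)\le2^{-k}f_k(2h)+Cf_{k+1}(h).
$$

If $3kh>l$, then $f_k(h)\le2^k\kappa\le C(h/T)^\alpha$. Iterating the previous inequality until this case is reached gives

$$
f_k(h)\le C\sum_{i\ge0}2^{-ik}\{(2^ih/T)^\alpha+\eta_T^{2/q}\}.
$$

The series converges because $\alpha<1$. By induction, $f_1(h)$ obeys the bound in (A.1).

For $h>l$, (A.1) is trivial. For $h\le l$, the upper left and lower right $n\times n$ blocks of $\Delta_h\Gamma$, as well as their intersection, have $\|\cdot\|_q$-norm at most $f_1(h)$. The remaining entries form two rectangular blocks at distance more than $T/2$ from the diagonal. By (M-2), their $\|\cdot\|_2$-norm is at most $CT^{-s}\le C\eta_T$. We conclude with (3.1). ∎

**Lemma 7.** *Let $G$ satisfy (M-1), let $E_1,\dots,E_i$ be symmetric, and let $q_1,\dots,q_i\in[2,\infty)$ satisfy $\sum_j1/q_j=1/2$. The $i$th derivative of $\Psi$ satisfies*

$$
\|D^i\Psi(G)[E_1,\dots,E_i]\|_2\le C\prod_{j=1}^i\|E_j\|_{q_j}.
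$$

*Proof.* Differentiating $G=LL^\top$ gives

$$
DL[E]=L\,\Phi(WEW^\top),\qquad DW[E]=-\Phi(WEW^\top)\,W.
$$

We show by induction on $i$ that the $i$th derivatives of $L$ and $W$ have $\|\cdot\|_q$-norm at most $C\prod_j\|E_j\|_{q_j}$, whenever the $q_j$ are finite and $1/q=\sum_j1/q_j\le1/2$.

Take $E=E_1$ in the two formulas, and differentiate in the directions $E_2,\dots,E_i$ by Leibniz's rule. Only derivatives of $L$ and $W$ of order less than $i$ appear. We use Hölder's inequality, bounding the undifferentiated factors in operator norm. The argument of $\Phi$ always contains $E_1$, so it is measured in a norm with finite exponent, and Macaev's theorem applies. This completes the induction.

The map $\operatorname{diag}$ is a contraction for every $\|\cdot\|_q$. One more application of Leibniz's rule gives the bound for $\Psi$. ∎

### A.3. Smoothness in time

**Lemma 8.** *Let $N=r^2$ and $\Delta_h\boldsymbol\theta_t=\boldsymbol\theta_{t+h}-\boldsymbol\theta_t$. For $1\le h<T/N$,*

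$$
\frac1T\sum_{t\le T-Nh}|\Delta_h^N\boldsymbol\theta_t|^2\le C\delta(h)^2.
$$

*Moreover, $T^{-1}\sum_{t<T}|\Delta_1\boldsymbol\theta_t|^2\le C\delta(1)^2$.*

*Proof.* Write $\delta=\delta(h)$. For $0\le l\le N$, let $G_l$ be the principal submatrix of $\Gamma$ on the indices $lh+1,\dots,lh+T-Nh$. Let $\nabla$ denote differences in $l$. Newton's formula gives $G_l-G_0=P_l+Q_l$, where

$$
P_l=\sum_{1\le i<r}\binom li\nabla^iG_0,\qquad Q_l=\sum_{r\le i\le N}\binom li\nabla^iG_0.
$$

The map $l\mapsto P_l$ is a polynomial of degree less than $r$. Each $P_l$ is a combination of submatrices of $\Delta_h\Gamma$, and each $Q_l$ is a combination of submatrices of $\Delta_h^r\Gamma$. Lemma 6 with $q=2r$ and $\alpha=\beta/r$ bounds the former, and (M-3) with (3.1) bounds the latter:

$$
\|P_l\|_{2r}\le C\delta^{1/r},\qquad\|Q_l\|_q\le C\delta^{2/q}\quad(q\ge2).
$$

Expand $\Psi(G_l)$ around $G_0$ to order $r-1$. All matrices on the segment from $G_0$ to $G_l$ satisfy (M-1). By Lemma 7, the remainder has $\|\cdot\|_2$-norm at most $C\|P_l+Q_l\|_{2r}^r\le C\delta$.

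Next, expand each term of order $i$, $1\le i<r$, by multilinearity in $P_l+Q_l$. In a term containing $Q_l$, assign to one such factor the exponent $q$ with $2/q=1-(i-1)/r$. Assign the exponent $2r$ to the other $i-1$ factors. Lemma 7 bounds this term by

$$
C\delta^{1-(i-1)/r}\delta^{(i-1)/r}=C\delta.
$$

The terms without $Q_l$ form a polynomial in $l$ of degree at most $(r-1)^2<N$, which is annihilated by $\nabla^N$. Consequently,

$$
\Big\|\sum_{l=0}^N(-1)^l\binom Nl\Psi(G_l)\Big\|_2\le C\delta.\tag{A.2}
$$

The entry $(t,t-k)$ of $-\Psi(G_l)$ is the coefficient $\widetilde\theta_{t,l}(k)$ of lag $k$ in the projection of $X_{t+lh}$ on its $t-1$ predecessors. This projection does at least as well as the truncation of $\boldsymbol\theta_{t+lh}$ to these lags. By (3.2),

$$
|\widetilde{\boldsymbol\theta}_{t,l}-\boldsymbol\theta_{t+lh}|^2\le\kappa^2\sum_{k\ge t}\theta_{t+lh}(k)^2.
$$

Put $d=\lceil T^{1/(2s+1)}\rceil$. We bound the right-hand side by $\kappa^4$ for $t\le d$ and use Lemma 5 for $t>d$. This gives

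$$
\frac1T\sum_{t\le T-Nh}|\widetilde{\boldsymbol\theta}_{t,l}-\boldsymbol\theta_{t+lh}|^2\le C(d/T+d^{-2s})\le C\eta_T^2.\tag{A.3}
$$

Together, (A.2) and (A.3) prove the first assertion.

For the second, repeat the construction with $N=h=1$. Lemma 7 with $i=1$, and Lemma 6 with $q=2$ and $\alpha=\min(\beta,1/2)$, give

$$
\|\Psi(G_1)-\Psi(G_0)\|_2\le C\|\Delta_1\Gamma\|_2\le C\delta(1),
$$

since $T^{-1/2}\le\eta_T$. The bound (A.3) is unchanged. ∎

### A.4. Proof of Theorem 3.1

Let $\mathbf f(x)=\boldsymbol\theta_{\lceil x\rceil}$ and $N=r^2$. For a real $y>0$, put $h=\lfloor y\rfloor$. For $0\le l\le N$,

$$
0\le\lceil x+ly\rceil-(\lceil x\rceil+lh)\le N.
$$

Thus $\Delta_y^N\mathbf f(x)$ differs from $\Delta_h^N\boldsymbol\theta_{\lceil x\rceil}$ by a bounded number of first differences of $\boldsymbol\theta$, taken within distance $N$ of the dates $\lceil x\rceil+lh$. The term $\Delta_h^N\boldsymbol\theta_{\lceil x\rceil}$ vanishes if $h=0$. By Lemma 8,

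$$
\frac1T\int_0^{T-Ny}|\Delta_y^N\mathbf f(x)|^2\,dx\le C\{(y/T)^{2\beta}+T^{-2\beta}+\eta_T^2\},\qquad0<y<T/N.
$$

Apply Whitney's theorem to each of the first $d$ coordinates of $\mathbf f$ on each of the $m$ subintervals, and add the resulting inequalities. Only steps $y\le T/(mN)$ occur. The total error on these coordinates, divided by $T$, is therefore at most $C(m^{-2\beta}+T^{-2\beta}+\eta_T^2)$. By Lemma 5, the other coordinates contribute at most $Cd^{-2s}$. ∎
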